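\documentclass[twocolumn,nofootinbib,amsmath,amssymb]{revtex4}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\kx}{\mathbf{k}\mathbf{x}}
\newcommand{\vac}{\mathrm{vac}}
\newcommand{\ls}{l_{\star}}

\begin{document}

\title{Free particle wavefunction in minimum-length deformed field quantization:\\ exact form and sharp bounds for a general deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the oscillators of a free field obey a deformed commutator $[Q,P]=if(\sqrt{\beta}P)$, the free particle wave function is no longer a single de Broglie wave. Berger and Maziashvili found the corrections to first order in $\beta$. We treat the problem to all orders, for every even $f$ that is nondecreasing in $|P|$. Between exact eigenstates the wave function consists of a forward and a reflected wave of one frequency $\omega$. The reflection amplitude has the Fresnel form $(\omega-\varepsilon)/(\omega+\varepsilon)$, where $\varepsilon$ is the undeformed energy, and there is no antiparticle wave. Our main result is that the wave function renormalization constant obeys $Z\geq 256/(27\pi^2)\approx 0.9607$ at every energy and for every such $f$. We also prove that the excitation energies of each mode lie between $n\omega$ and $n(n+2)\omega/3$. These constants cannot be improved. As applications we settle the question of backscattering for a charged field and reexamine the proposal that backscattering stabilizes Planck mass black holes.
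\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

High energy string scattering \cite{String} and thought experiments involving gravity \cite{heuristic} both suggest that positions cannot be resolved below the Planck length $l_P$. This idea is usually built into quantum mechanics by deforming the canonical commutator \cite{KMM},
\begin{equation}\label{comm}
[Q,\,P]=i f\big(\sqrt{\beta}\,P\big)~,
\end{equation}
with $\sqrt{\beta}\sim l_P$ and $\hbar=c=1$. The best known choice, $f(y)=1+y^2$, gives $\delta Q\geq\sqrt{\beta}$. The arguments behind Eq.~\eqref{comm} fix only the leading correction, however, and other functions are in use, among them $\sqrt{1+y^2}$, $\exp(y^2)$ and $1/(1-y^2)$ \cite{models}. For any prediction beyond first order in $\beta$ one needs to know how much depends on this choice.

Berger and Maziashvili \cite{BM} imposed Eq.~\eqref{comm}, with $f=1+y^2$, on each oscillator of a free scalar field $\varPhi$. To first order in $\beta$ they obtained the free particle wave function
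\begin{eqnarray}\label{first}
&&\langle 0|\varPhi(t,\mathbf{x})|\bk\rangle\,\propto\,(1-ig\varepsilon t)\,e^{i(\kx-\varepsilon t)}\nonumber\\
&&\qquad+\,\frac{g}{2}\,e^{-i(\kx+\varepsilon t)}-\frac{g}{2}\,e^{-i(\kx-\varepsilon t)}~.
\end{eqnarray}
Here $\varepsilon=\sqrt{\bk^2+m^2}$ and $g=\beta\varepsilon/\ls$, where $\ls^{-1}$ is the mass assigned to the oscillators. The three corrections were interpreted as a modified dispersion relation, a backscattered wave and an antiparticle wave. Eq.~\eqref{first} requires $g\ll1$ and $g\varepsilon t\ll 1$, whereas its principal application, to black hole remnants, concerns $g\sim1$. Whether higher orders produce backscattering for charged particles was left open.

The same scheme has been applied to black body radiation \cite{Mania}, and the first-order wave function has been extended to extra-dimensional deformations \cite{Maz}. The closest nonperturbative work is that of Husain, Kothawala and Seahra \cite{HKS}. They reduced each mode to a Schr\"odinger problem for general $f$, solved it for $f=1\pm y^2$, and found a propagator with many poles. For $f=1+y^2$ they observed that the lowest pole is always the strongest. For $f=1-y^2$ that pole disappears at high energy. A field model based on the exact solution for a quadratic $f$ is given in Ref.~\cite{BL}. These results rely on solvability, and do not tell us whether a particle description survives for other deformations.

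We shall assume only that $f$ is even and continuously differentiable on an interval $|y|<y_0\leq\infty$, with
\begin{equation}\label{adm}
f(0)=1~,\qquad f'(y)\geq0\quad\mbox{for}\quad y\geq0~.
\end{equation}
We call such an $f$ admissible. Apart from $1-y^2$, all the functions mentioned above are admissible. In Sec.~\ref{exact} we express the exact wave function through its frequency $\omega$ and a renormalization constant $Z$. In Secs.~\ref{lowest} and \ref{bounds} we prove that
\begin{equation}\label{main}
\frac{256}{27\pi^2}\leq Z\leq 1~,\qquad n\leq\frac{\omega_n}{\omega}\leq\frac{n(n+2)}{3}
\end{equation}
for every admissible $f$ and every $g>0$, where $\omega_n$ is the $n$th excitation energy of the mode. Thus, however large the deformation, the one-particle wave keeps more than $96\%$ of the spectral weight.

In the language of atomic physics, $Z$ is the oscillator strength of the lowest transition, and $Z\leq1$ is the Thomas--Reiche--Kuhn sum rule. The remainder $1-Z$ has recently been bounded in terms of other properties of the potential \cite{Pants}, but we know of no earlier sharp numerical lower bound on $Z$. As for the levels, the inequality $\omega_2\geq2\omega$ is known for even potentials with convex derivative on the half-line \cite{EMN}, and optimal bounds on the first gap were found by Ashbaugh and Benguria \cite{AB87,AB89}. To our knowledge the two-sided bound for all $n$ is new.

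\section{Setting the stage: Deformed field oscillators}
\label{setup}

In a box of volume $l^3$ a neutral scalar field has the expansion
\begin{equation}\label{field}
\varPhi(\mathbf{x})=\sum_{\bk}\frac{b_{\bk}\,e^{i\kx}+b^+_{\bk}\,e^{-i\kx}}{\sqrt{2\varepsilon l^3}}~,
\end{equation}
where $b=(q+ip)/\sqrt2$ and $[q,p]=i$ for each mode. Following Ref.~\cite{BM}, we keep Eq.~\eqref{field} and give each mode the Hamiltonian
\[
H=\frac{\ls P^2}{2}+\frac{\varepsilon^2Q^2}{2\ls}~,
\]
with $Q,P$ subject to Eq.~\eqref{comm}. Different modes commute. The scale $\ls$ is an input of the model, and nothing depends on its value until Sec.~\ref{appl}.

The commutator is realized by $Q=\sqrt{\ls/\varepsilon}\,q$ and $P=\sqrt{\varepsilon/\ls}\,\cP(p)$, where $q=i\,d/dp$ and
\[
\cP'=f\big(\sqrt g\,\cP\big)~,\qquad\cP(0)=0~.
\]
The function $\cP$ is odd and is defined for $|p|<a$, with
\[
a=\frac{a_1}{\sqrt g}~,\qquad a_1=\int_0^{y_0}\frac{dy}{f(y)}\leq\infty~.
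\]
As in Ref.~\cite{HKS}, we arrive at a Schr\"odinger operator,
\begin{equation}\label{h}
H=\frac{\varepsilon}{2}\,h~,\qquad h=-\frac{d^2}{dp^2}+\cP(p)^2~.
\end{equation}
We take the Friedrichs extension from smooth functions of compact support, which means Dirichlet conditions when $a$ is finite. In that case there is a minimum length, $\delta Q_{min}=\pi\sqrt\beta/2a_1$, set by the ground state of a box of width $2a$.

Condition \eqref{adm} says that $\cP'\geq1$ and $\cP''\geq0$ for $p\geq0$. In particular $\cP^2\geq p^2$, so $h$ has a discrete spectrum $e_0<e_1<\cdots$. Its real normalized eigenfunctions $\psi_n$ have $n$ nodes and parity $(-1)^n$. We write $\psi\equiv\psi_0$ and choose $\psi$ and $\psi_1$ positive on $(0,a)$. The excitation energies are
\[
\omega_n=\frac{\varepsilon}{2}\,(e_n-e_0)~,\qquad\omega\equiv\omega_1=\frac{\varepsilon\gamma}{2}~,
\]
where $\gamma=e_1-e_0$. The zero point energy of the mode is $E_0=\varepsilon e_0/2$.

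In the vacuum $|\vac\rangle$ every mode is in the state $\psi$. The one-particle state $|\bk\rangle$ has the mode $\bk$ in the state $-i\psi_1$, the phase being chosen so that $|\bk\rangle=b^+_\bk|\vac\rangle$ when $f\equiv1$. Exact eigenstates are the natural choice beyond perturbation theory, since for finite $a$ the undeformed Fock states do not belong to the Hilbert space.

\section{Wave function to all orders in the deformation}
\label{exact}

By parity $\langle\psi|b|\psi\rangle=0$, so only the mode $\bk$ contributes to $\langle\vac|\varPhi|\bk\rangle$. Put $p_n=\int p\,\psi\psi_n\,dp$. The eigenvalue equations give
\[
(e_n-e_0)\,\psi\psi_n=-\left(\psi\psi_n'-\psi_n\psi'\right)'~.
\]
Multiplying by $p$ and integrating by parts,\footnote{For $a=\infty$ one multiplies by $p$ truncated at $\pm L$ and lets $L\to\infty$, using that $p\psi$, $\psi'$ and $\psi_n'$ are square integrable.} we get $(e_n-e_0)p_n=2\int\psi\psi_n'\,dp$, that is,
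\begin{equation}\label{q0n}
\langle\psi|q|\psi_n\rangle=i\,\frac{\omega_n}{\varepsilon}\,p_n~.
\end{equation}
Hence
\begin{eqnarray}
\langle\psi|b|\psi_n\rangle&=&\frac{ip_n}{\sqrt2}\left(\frac{\omega_n}{\varepsilon}+1\right),\nonumber\\
\langle\psi|b^+|\psi_n\rangle&=&\frac{ip_n}{\sqrt2}\left(\frac{\omega_n}{\varepsilon}-1\right).\label{b0n}
\end{eqnarray}
The difference of the two intensities is
\[
Z_n=|\langle\psi|b|\psi_n\rangle|^2-|\langle\psi|b^+|\psi_n\rangle|^2=(e_n-e_0)\,p_n^2~.
\]
It is nonnegative and vanishes for even $n$. By Parseval's identity,
\begin{equation}\label{sum}
\sum_nZ_n=-2\int p\,\psi\psi'\,dp=1~.
\end{equation}
So $Z_n$ is the share of the commutator $[b,b^+]=1$ carried by the $n$th level, and $Z\equiv Z_1$ is the wave function renormalization constant.

Inserting Eq.~\eqref{b0n} with $n=1$ into Eq.~\eqref{field}, we find
\begin{eqnarray}\label{wave}
&&\langle\vac|\varPhi(t,\mathbf{x})|\bk\rangle=\sqrt{\frac{Z}{2\varepsilon l^3(1-r^2)}}\nonumber\\
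&&\qquad\times\left[e^{i(\kx-\omega t)}+r\,e^{-i(\kx+\omega t)}\right],
\end{eqnarray}
where
\begin{equation}\label{fresnel}
r=\frac{\omega-\varepsilon}{\omega+\varepsilon}~.
\end{equation}
This holds for all $g$ and all $t$. The reflection amplitude is fixed by the dispersion relation alone, in the same way as in Fresnel's formula at normal incidence. There is no wave of negative frequency.

Eq.~\eqref{wave} would be of little use if $Z$ could become small, for the field would then act mainly through the higher levels. We now show that this never happens.

\section{Inequalities for the two lowest states}
\label{lowest}

It is enough to work on a finite interval on which $\cP$ is twice continuously differentiable up to the ends. To see this, impose Dirichlet conditions at $\pm a'$ with $a'<a$ and let $a'\to a$. Functions of compact support are dense in the norm $\int(\phi'^2+\cP^2\phi^2)\,dp$, so the eigenvalues converge to $e_n$ by the min--max principle. The eigenfunctions are bounded in this norm and hence have subsequences that converge weakly in it and strongly in $L^2$. As the eigenvalues are simple and the norms converge, they converge in norm to $\pm\psi_n$. Thus $e_n$, $p_1$, $Z$ and
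\[
K=\int\psi'^2\,dp=\langle\psi|q^2|\psi\rangle
\]
all converge, and non-strict inequalities among them pass to the limit. We drop the prime on $a'$. The $\psi_n$ are then of class $C^4$ on $[-a,a]$ and have simple zeros at the ends. In this section $0\leq p<a$.

We repeatedly use the following \emph{crossing rule}. Suppose that $Y$ vanishes at the left end of an interval and is nonnegative at the right end, and that $Y'$ is the product of a positive function and a nonincreasing one. Then $Y\geq0$ throughout, because $Y$ can only rise first and fall afterwards.

Let $w=-\psi'/\psi$. It satisfies $w(0)=0$ and
\begin{equation}\label{riccati}
w'=w^2-\cP^2+e_0~.
\end{equation}
With $\chi=\psi\exp(-\int_0^p\cP)$ this gives
\[
\left[\chi\,(w-\cP)\right]'=\chi\,(e_0-\cP')~.
\]
The expression in square brackets vanishes at $0$ and has a positive limit at $a$, while $\cP'$ is nondecreasing. The crossing rule and Eq.~\eqref{riccati} yield
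\begin{equation}\label{wP}
w\geq\cP~,\qquad w'\geq e_0>0~.
\end{equation}
Next consider $G=w''/2=ww'-\cP\cP'$, for which
\[
G'=w'^2-\cP'^2+2wG-\cP\cP''~.
\]
Wherever $G<0$ we have $ww'<\cP\cP'\leq w\cP'$. Then $0<w'<\cP'$, and so $G'<0$. If $G$ were negative at one point, it would therefore stay negative up to $a$. But $G\to+\infty$ there, since $w\to\infty$ and $w'\geq e_0$. We conclude that
\begin{equation}\label{convex}
w''\geq0~.
\end{equation}
(For potentials with convex derivative this property goes back to Refs.~\cite{EMN,EN}. We need it under the different assumption that $\cP$ is convex.)

Now let $u=\psi_1/\psi$, which is of class $C^3$ up to the ends, and let
\[
W=\psi^2u'=\gamma\int_p^a\psi^2u\,dp~.
\]
The function $W$ is positive and vanishes like $(a-p)^3$. Hence $u'$ is positive and has a simple zero at $a$. Define
\[
\kappa=-\frac{u''}{u'}~,\qquad s=-\frac{W'}{W}=\frac{\gamma u}{u'}=2w+\kappa~.
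\]
Both $w$ and $\kappa$ vanish at $0$ and are $O(1/(a-p))$ near $a$. Differentiating $s=\gamma u/u'$ gives $s'=\gamma+s\kappa$, so that $\kappa'=\gamma+s\kappa-2w'$. From this and Eq.~\eqref{riccati} we obtain the two identities
\begin{eqnarray}
(W\kappa)'&=&W\,(\gamma-2w')~,\label{id1}\\
\left[\psi W(w-\kappa)\right]'&=&\psi W\left[3w'-3w^2-\gamma\right]\nonumber\\
&=&\psi W\left[3(e_0-\cP^2)-\gamma\right].\label{id2}
\end{eqnarray}
In each of them the differentiated function vanishes at both ends. The last factor on the right is nonincreasing, in Eq.~\eqref{id1} because of Eq.~\eqref{convex}. The crossing rule gives
\begin{equation}\label{kappa}
0\leq\kappa\leq w~.
\end{equation}
The left inequality is an equality for the harmonic oscillator, and the right one for the infinite square well.

Integrating Eq.~\eqref{id1} and using Eq.~\eqref{wP}, we get $\gamma\geq2e_0$. Integrating Eq.~\eqref{id2}, we get
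\[
\gamma=3e_0-3\,\frac{\int\cP^2\,\psi W\,dp}{\int\psi W\,dp}~.
\]
The weight $\psi W$ is $\psi^2$ times $\psi u'$, and the latter is nonincreasing by Eq.~\eqref{kappa}. By Chebyshev's integral inequality the last fraction is at most the average of $\cP^2$ in the ground state, which is $e_0-K$. Therefore
\begin{equation}\label{gap}
\max(2e_0,\,3K)\leq\gamma\leq3e_0~.
\end{equation}
The upper bound is the known inequality $e_1\leq4e_0$ \cite{AB87}. Since $K\geq(\pi/2a)^2$, the lower bound contains the gap estimate of Ref.~\cite{AB89}.

For what follows it is convenient to use $u\in(-u_a,u_a)$, where $u_a=u(a)$, as the independent variable. Introduce the even functions
\[
\tau=\frac{u'^2}{\gamma}~,\qquad F=\frac{W}{\gamma}~.
\]
(In probability theory $\tau$ is the Stein kernel \cite{Stein} of the distribution of $u$ in the ground state.) Denoting derivatives by subscripts, we have $F_u=-uF/\tau$ and $\tau_u=2u''/\gamma=-2u\kappa/s$. Eq.~\eqref{kappa} is equivalent to $0\leq\kappa\leq s/3$, so it becomes
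\begin{equation}\label{key}
-\frac{2u}{3}\leq\tau_u\leq0\qquad\mbox{for}\quad u\geq0~.
\end{equation}
All further information about the deformation enters through this inequality.

\section{Bounds valid for every deformation}
\label{bounds}

We first bound $Z$. The idea is to compare with the square well at equal values of the probability, a device familiar from Chiti's comparison of eigenfunctions \cite{Chiti}. Let
\[
\mu=\int_p^a\psi^2\,dp~,
\]
which runs from $0$ at $p=a$ to $1/2$ at $p=0$. Integration by parts over $(-a,a)$ gives $\gamma p_1=\int W\,dp$ and $\int Wu'\,dp=\gamma$. Since $Z=\gamma p_1^2$, these relations read
\begin{equation}\label{Ztau}
\sqrt Z=2\int_0^{1/2}\sqrt\tau\,d\mu~,\qquad 2\int_0^{1/2}\tau\,d\mu=1~.
\end{equation}
As a function of $\mu$, $F$ obeys $F_\mu=u$ and $F_{\mu\mu}=-\tau/F$, with $F=0$ at $\mu=0$ and $F_\mu=0$ at $\mu=1/2$. Thus $(\ln\tau)_\mu=-\tau_u/F$, and Eq.~\eqref{key} becomes
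\begin{equation}\label{keymu}
0\leq(\ln\tau)_\mu\leq\frac23\,(\ln F)_\mu~.
\end{equation}
In other words,
\[
F_{\mu\mu}=-A\,F^{-1/3}~,\qquad A=\tau F^{-2/3}~,
\]
with $A$ nonincreasing in $\mu$.

We mark the corresponding quantities for the square well $|p|<\pi/2$ with an asterisk. There $\psi_*^2=(2/\pi)\cos^2p$, $u_*=2\sin p$ and $\gamma_*=3$, so
\[
\tau_*=\frac43\cos^2p~,\qquad F_*=\frac{4}{3\pi}\cos^3p~.
\]
Hence $A_*$ is constant, and Eq.~\eqref{Ztau} gives $Z_*=256/(27\pi^2)$.

Regard $F$ and $F_*$ as functions of the same variable $\mu$, and put $R=F/F_*$. The Wronskian $D=F_*F_\mu-FF_{*\mu}=F_*^2R_\mu$ vanishes at $\mu=0$ and at $\mu=1/2$, and
\[
-D_\mu=FF_*^{-1/3}\left(AR^{-4/3}-A_*\right).
\]
Suppose $D$ is positive somewhere, and take a maximal interval on which it is. Then $D$ vanishes at the ends of this interval. Inside it $R$ increases, so the last factor is nonincreasing. The crossing rule gives $-D\geq0$ there, a contradiction. Hence $D\leq0$ everywhere, and Eq.~\eqref{keymu} implies
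\[
0\leq(\ln\tau)_\mu\leq\frac23\,(\ln F_*)_\mu=(\ln\tau_*)_\mu~.
\]
So $\tau$, $\tau_*$ and $\tau_*/\tau$ are all nondecreasing in $\mu$. Since $\tau$ and $\tau_*$ have the same integral, there is a point $\mu_0$ such that $\tau\geq\tau_*$ to its left and $\tau\leq\tau_*$ to its right. The function $S=\sqrt\tau+\sqrt{\tau_*}$ is nondecreasing, and therefore
\begin{eqnarray}
\sqrt Z-\sqrt{Z_*}&=&2\int_0^{1/2}\frac{\tau-\tau_*}{S}\,d\mu\nonumber\\
&\geq&\frac{2}{S(\mu_0)}\int_0^{1/2}(\tau-\tau_*)\,d\mu=0~.\nonumber
\end{eqnarray}
Together with Eq.~\eqref{sum}, this proves the first half of Eq.~\eqref{main}.

We turn to the levels. The ratio $\phi_n=\psi_n/\psi$ satisfies
\begin{equation}\label{phieq}
\tau\,\phi_{uu}-u\,\phi_u=-\lambda_n\phi~,\qquad\lambda_n=\frac{\omega_n}{\omega}~.
\end{equation}
Differentiating, which amounts to a Darboux transformation \cite{Crum}, we see that $\eta_n=d\phi_n/du$ obeys $(\tau F\eta_u)_u=-(\lambda_n-1)F\eta$. The measure $F\,du=\psi^2\tau\,dp$ has total mass one by Eq.~\eqref{Ztau}. In terms of
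\[
\nu=\int_u^{u_a}F\,du\in(0,1)~,\qquad J=F\sqrt\tau~,
\]
the equation takes the form
\[
-\left(J^2\eta_\nu\right)_\nu=(\lambda_n-1)\,\eta~.
\]

The functions $\eta_n=\phi_n'/u'$, $n\geq1$, are of class $C^1$ in $p$ on $[-a,a]$, because $\phi_n'$ vanishes at the simple zeros of $u'$. So the flux $J^2\eta_\nu=-Fu'\eta'/\gamma$ vanishes at both ends, and the $\eta_n$ are orthogonal in $L^2(0,1)$. They are also complete. Indeed, for $\eta\in L^2(0,1)$ the function $\xi=\psi u'\eta$ is square integrable in $p$, and
\[
\gamma\int\eta\,\eta_n\,d\nu=\int\xi\,(\psi_n'+w\psi_n)\,dp~.
\]
Suppose this vanishes for all $n$. The eigenfunction expansion of a test function $\phi$ converges in the seminorm $\|\phi'+w\phi\|=\langle\phi|h-e_0|\phi\rangle^{1/2}$, so $\xi$ is orthogonal to every $\phi'+w\phi$. Then $\xi\propto1/\psi$, which is square integrable only if it is zero. Integration by parts and Bessel's inequality now give the min--max principle,
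\begin{equation}\label{minmax}
\lambda_n-1=\min_{\dim\mathcal V=n}\ \max_{\eta\in\mathcal V}\ \frac{\int J^2\eta_\nu^2\,d\nu}{\int\eta^2\,d\nu}~,
\end{equation}
where $\mathcal V$ runs over spaces of bounded $C^1$ functions on $(0,1)$. It thus suffices to bound $J$ pointwise. This way of comparing whole spectra is a form of Milman's contraction principle \cite{Milman}.

The extreme cases of Eq.~\eqref{key} are $\tau_c=\rho-cu^2$ with $c=0$ and $c=1/3$. The corresponding solutions of $F_u=-uF/\tau$ are
\[
F_0\propto e^{-u^2/2\rho}~,\qquad F_{1/3}\propto\left(\rho-u^2/3\right)_+^{3/2}~,
\]
which we normalize to unit integral. In these cases Eq.~\eqref{phieq} is solved by Hermite and Gegenbauer polynomials, with $\lambda_n=n+cn(n-1)$. By scaling, the profile $J_c(\nu)$ does not depend on $\rho$. It vanishes at $\nu=0$ and $\nu=1$. It is concave, since $dJ_c/d\nu=(1+c)u/\sqrt{\tau_c}$ increases with $u$. Consequently $J_c/\nu$ is nonincreasing and $J_c/(1-\nu)$ is nondecreasing.

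Fix $u_0\in[0,u_a)$ and choose $\rho$ so that $\tau_c(u_0)=\tau(u_0)$. Take first $c=1/3$. By Eq.~\eqref{key}, $\tau-\tau_c$ is nondecreasing in $|u|$. Since $\tau(u_a)=0$, the support of $F_c$ lies in $[-u_a,u_a]$. Moreover
\[
\left(\ln\frac{F}{F_c}\right)_u=u\left(\frac1{\tau_c}-\frac1\tau\right)
\]
is nonpositive for $0<u<u_0$ and nonnegative for $u>u_0$. Therefore
\[
\frac{F(u)}{F(u_0)}\geq\frac{F_c(u)}{F_c(u_0)}\qquad\mbox{for all }u~.
\]
Let $\nu$ and $\nu_c$ be the integrals of $F$ and $F_c$ to the right of $u_0$. Integrate the last inequality separately to the right and to the left of $u_0$, and divide by $\sqrt{\tau(u_0)}$. This gives
\begin{equation}\label{two}
\frac{J(\nu)}{\nu}\leq\frac{J_c(\nu_c)}{\nu_c}~,\qquad\frac{J(\nu)}{1-\nu}\leq\frac{J_c(\nu_c)}{1-\nu_c}~.
\end{equation}
The first inequality implies $J(\nu)\leq J_c(\nu)$ if $\nu\leq\nu_c$, and the second does so if $\nu\geq\nu_c$.

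For $c=0$ the difference $\tau-\tau_c$ is nonincreasing in $|u|$, and both inequalities \eqref{two} are reversed. They imply $J(\nu)\geq J_c(\nu)$, the first if $\nu\geq\nu_c$ and the second if $\nu\leq\nu_c$. Negative $u_0$ is covered by symmetry, so
\[
J_0(\nu)\leq J(\nu)\leq J_{1/3}(\nu)~,\qquad0<\nu<1~.
\]
Use the first $n$ eigenfunctions of the $c=1/3$ problem as trial functions in Eq.~\eqref{minmax}, and use $\eta_1,\dots,\eta_n$ as trial functions for the $c=0$ problem. We obtain $n\leq\lambda_n\leq n(n+2)/3$, the second half of Eq.~\eqref{main}. The upper bound used only $\kappa\leq w$, so it holds for every smooth symmetric single-well potential on an interval with Dirichlet ends.

Finally, by Eq.~\eqref{q0n} the one-particle level accounts for the fraction
\[
\zeta=\frac{|\langle\psi|q|\psi_1\rangle|^2}{\langle\psi|q^2|\psi\rangle}=\frac{Z\gamma}{4K}
\]
of the vacuum fluctuation $\delta Q^2$. Eq.~\eqref{gap} gives $\zeta\geq3Z/4$.

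Let us collect the results. \emph{For every admissible $f$ and every $g>0$, the wave function is given by Eqs.~\eqref{wave} and \eqref{fresnel}, and}
\begin{eqnarray}
&\displaystyle\frac{256}{27\pi^2}\leq Z\leq1~,\qquad\frac{64}{9\pi^2}\leq\zeta\leq1~,&\label{res1}\\
&\displaystyle2E_0\leq\omega\leq3E_0~,\qquad n\leq\frac{\omega_n}{\omega}\leq\frac{n(n+2)}{3}~.&\label{res2}
\end{eqnarray}
Since $\cP^2\geq p^2$, we have $e_0\geq1$, with equality only if $\psi$ is the Gaussian and $\cP=p$ on the whole line. Hence $0<r<1$ unless $f\equiv1$ on the whole line.

None of the constants can be improved. One end of each range is attained for $f\equiv1$. For the other end take any $f$ with a minimum length, $a_1<\infty$, and set $\theta=\sqrt g\,p$. Then
\begin{equation}\label{scaled}
\frac hg=-\frac{d^2}{d\theta^2}+\frac{\cP_1(\theta)^2}{g^2}~,\qquad|\theta|<a_1~,
\end{equation}
where $\cP_1$ is the function $\cP$ at $g=1$. As $g\to\infty$ the eigenvalues and eigenfunctions tend to those of the square well, by the argument at the beginning of Sec.~\ref{lowest}. In this limit $Z\to256/(27\pi^2)$, $\zeta\to64/(9\pi^2)$, $\omega/E_0\to3$ and $\omega_n/\omega\to n(n+2)/3$. The dispersion relation becomes
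\[
\omega\simeq\frac{3\,\delta Q_{min}^2}{2\ls}\,\varepsilon^2~.
\]
So the quadratic dispersion found in Ref.~\cite{HKS} for $f=1+y^2$ is shared by all admissible deformations with a minimum length.

The bounds control the dynamics for all times. By Eq.~\eqref{q0n}, the linear response of $q$ to an initial displacement is
\[
-i\,\langle\psi|[q(t),p]|\psi\rangle=\sum_nZ_n\cos\omega_nt~.
\]
This differs from $Z\cos\omega t$ by less than $0.04$, and the difference contains only frequencies of at least $3\omega$.

\section{Comparing with the perturbative and solvable cases}
\label{compare}

For $f=1+y^2$ one has $\cP_1=\tan\theta$, and the eigenfunctions are known \cite{KMM,HKS}. In particular $\psi\propto\cos^\sigma\theta$ and $u\propto\sin\theta$, where $\sigma=\frac12+\sqrt{\frac14+g^{-2}}$. The first gap and Eq.~\eqref{Ztau} give
\begin{eqnarray}
\omega&=&\varepsilon\left(g+\sqrt{1+g^2/4}\right),\nonumber\\
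Z&=&\left(\sigma+\tfrac12\right)(\sigma+1)\left[\frac{\Gamma(\sigma+1)}{\Gamma(\sigma+3/2)}\right]^4.\nonumber
\end{eqnarray}
For small $g$,
\[
r=\frac g2-\frac{3g^2}{16}+O(g^3)~,\qquad Z=1-\frac{g^2}{8}+O(g^3)~.
\]
Expanding Eq.~\eqref{wave} to first order thus reproduces the first two terms of Eq.~\eqref{first}.

The third term comes from the use of undeformed states in Ref.~\cite{BM}. The first-order perturbation is $g\varepsilon(b^+-b)^4/12$, and $\langle2|(b^+-b)^4|0\rangle=-6\sqrt2$. The undeformed vacuum therefore contains the second excited eigenstate with amplitude $-\sqrt2\,g/4$. At lowest order the matrix element of the field from the first to the second excited state is $\sqrt2\,e^{-i(\kx-\varepsilon t)}$, in the normalization of Eq.~\eqref{first}. The product is exactly the third term. The apparent antiparticle wave describes the creation of a second quantum, and it is absent when the final state is the true vacuum.

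The reflected wave depends on how the field is built from the oscillators. The Hamiltonian \eqref{h} is not invariant under $b\to e^{i\alpha}b$, so the prescription of Ref.~\cite{BM} breaks translation invariance, and this is what allows a wave to reverse. If $p$ is replaced by $\cP(p)$ in Eq.~\eqref{field}, the reflection amplitude becomes
\[
\tilde r=\frac{\int(w-\cP)\,\psi\psi_1\,dp}{\int(w+\cP)\,\psi\psi_1\,dp}~,
\]
and $p\leq\cP\leq w$ on $(0,a)$ gives $0\leq\tilde r\leq r$. If one deforms instead the standing waves $\cos\kx$ and $\sin\kx$, so that only $q$ enters the field as in Ref.~\cite{HKS}, the two one-particle states combine into a pure plane wave.

The quantities $\omega_n$, $Z$ and $\zeta$ are the same in all three schemes. In the last one, Eq.~\eqref{q0n} shows that the propagator at frequency $k_0$ is
\[
-\frac{i}{\varepsilon^2}\sum_n\frac{Z_n\,\omega_n^2}{\omega_n^2-k_0^2}~.
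\]
By Eq.~\eqref{res1}, its lowest pole supplies more than $96\%$ of the static propagator and more than $72\%$ of the equal-time correlator of each mode, for every admissible $f$. Some restriction such as Eq.~\eqref{adm} is necessary, since for $f=1-y^2$ this pole is absent when $g\geq1/\sqrt2$ \cite{HKS}.

\section{Applications to charged fields and black holes}
\label{appl}

For a charged field, Ref.~\cite{BM} deforms the particle oscillators $c$ and the antiparticle oscillators $d$ separately in
\[
\varPhi(\mathbf{x})=\sum_{\bk}\frac{c_{\bk}\,e^{i\kx}+d^+_{\bk}\,e^{-i\kx}}{\sqrt{2\varepsilon l^3}}~.
\]
Let $|\bk\rangle$ be the first excited state of $c_\bk$. The operators $d,d^+$ have zero expectation value in their ground state, so Eq.~\eqref{b0n} gives
\begin{eqnarray}
\langle\vac|\varPhi(t,\mathbf{x})|\bk\rangle&=&N\,e^{i(\kx-\omega t)}~,\nonumber\\
\langle\vac|\varPhi^+(t,\mathbf{x})|\bk\rangle&=&N\,r\,e^{-i(\kx+\omega t)}~,\nonumber
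\end{eqnarray}
where $N$ is the prefactor in Eq.~\eqref{wave}. This answers the question raised in Ref.~\cite{BM}: the matrix element of $\varPhi$ contains no backscattered wave at any order. A reflected wave of the same amplitude $r$ does appear in the conjugate field. It has the opposite charge, much as in Andreev reflection \cite{Andreev}, which is possible because the prescription also breaks the $U(1)$ symmetry.

The application to black holes is heuristic, here as in Ref.~\cite{BM}, because it carries a flat space amplitude over to Hawking radiation. One takes $\varepsilon\sim\ls^{-1}\sim T$, where $T$ is the Hawking temperature, so that $g=(M_0/M)^2$ with $M_0$ of the order of the Planck mass. One then treats $r^2$ as the fraction of the flux that falls back. Written as a rate equation, this model is
\begin{equation}\label{rate}
-\frac{dM}{dt}=\frac{C_0}{M^2}\,(1-r^2)~,
\end{equation}
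with $C_0$ the usual Hawking coefficient. The first-order value $r=g/2$ would stop the evaporation at $g=2$. The exact value at that point, for $f=1+y^2$, is only $r^2\approx0.30$.

In fact Eq.~\eqref{rate} leaves no remnant for any admissible $f$. As $g$ grows, $\cP^2$ increases and the interval shrinks, so $e_0(g)$ is nondecreasing. By Eq.~\eqref{scaled}, $e_0(g)/g$ is nonincreasing. Eq.~\eqref{res2} then gives $\omega/\varepsilon\leq C\max(1,g)$ with $C=3e_0(1)/2$. Hence
\[
1-r^2=\frac{4\varepsilon\omega}{(\varepsilon+\omega)^2}\geq\frac\varepsilon\omega\geq\frac{1}{C\max(1,g)}~.
\]
It follows that $-dM/dt\geq C_0/[C\max(M^2,M_0^2)]$. A black hole of initial mass $M\geq M_0$ evaporates completely within the time
\[
t\leq\frac{C}{3C_0}\left(M^3+2M_0^3\right).
\]
The reflection may become almost total at the end, but the escaping fraction falls no faster than the Hawking flux grows. This conclusion concerns only the backscattering mechanism in the form \eqref{rate}. Remnants that arise from a modified temperature or geometry \cite{remnants} are a separate matter, and deciding between these possibilities would require deformed quantization on the curved background itself.

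\end{document}
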